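\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Db}{\bar D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The $\dbar$-complex on Gaussian spaces]{The $\dbar$-complex on Gaussian spaces: integrability of solutions and dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine how integrable a solution of $\dbar u=f$ on complex Wiener space can be made when $f$ is smooth in the sense of Malliavin. We also show that H\"ormander's dimension-free Gaussian estimate has no $L^p$ counterpart for any $p>2$. The obstructions apply to every solution of the equation, and not only to the canonical one. They come from adding a very large number of independent copies of one elementary form.

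\subsection{Background}
Let $\gamma_n$ be the Gaussian measure $\pi^{-n}e^{-|z|^2}dV$ on $\C^n$, and let $f$ be a $\dbar$-closed $(0,q)$-form with $q\ge1$. By H\"ormander's theorem \cite{Ho}, the equation $\dbar u=f$ has a solution with
\begin{equation}\label{E:Hor}
\|u\|_{L^2(\gamma_n)}\le\|f\|_{L^2(\gamma_n)}.
\end{equation}
The dimension does not appear here. Consequently the $L^2$ theory carries over to Wiener space, that is, to the product of infinitely many copies of $(\C,\gamma_1)$.

Analysis on Wiener space needs more than $L^2$, since the $L^2$ Sobolev spaces are not closed under multiplication. The natural class of smooth functions there is the algebra $\D^\infty$ of functions all of whose derivatives lie in every $L^p$, $p<\infty$. For the de Rham complex this causes no trouble. Meyer's inequalities \cite{Me} hold for all $1<p<\infty$ with constants independent of the dimension, and Shigekawa \cite{Sh86} proved that closed forms of positive degree with coefficients in $\D^\infty$ have primitives of the same kind. For the $\dbar$-complex one is led to three questions.

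\begin{enumerate}
\item Does \eqref{E:Hor} hold in $L^p(\gamma_n)$, for some $p>2$ and some choice of the solution, with a constant independent of $n$?
\item Is the $\dbar$-complex with coefficients in $\D^\infty$ exact in positive degrees?
\item If it is not, what is the best integrability that can be guaranteed for a solution?
\end{enumerate}

The method used for $d$ does not apply. The Hodge Laplacian is the Ornstein--Uhlenbeck operator plus a constant. The $\dbar$-Laplacian sees only the anti-holomorphic half of that operator, and it has an infinite dimensional kernel on functions. The same kernel gives a great deal of freedom in choosing $u$, so bad behavior of any particular solution operator leaves the questions open. We answer (1) and (2) in the negative, in every degree, and we give a complete answer to (3).

\subsection{A special case}\label{SS:special}
For $(0,1)$-forms our results read as follows.

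\begin{theorem*}
\begin{enumerate}
\item[(a)] For each $2<p<\infty$, the best constant in the $L^p(\gamma_n)$ analogue of \eqref{E:Hor} grows exponentially with $n$.
\item[(b)] On Wiener space there is a $\dbar$-closed $(0,1)$-form $f$ with coefficients in $\D^\infty$ such that $\dbar u=f$ has no solution in $L^p$ for any $p>2$.
\item[(c)] Every $\dbar$-closed $(0,1)$-form with coefficients in $\D^\infty$ has a solution which lies in $L^2(\log L)^k$ for all $k$. No weight $\Lambda(|u|)$ which outgrows all powers of $\log|u|$ can take the place of these logarithms.
\end{enumerate}
\end{theorem*}

Here is an informal description of the example behind (b). Let $b$ be a large integer, and put $m=b^3$ and $s_0=m+b^2$. Let $v$ be the function of one variable obtained from $(z/\sqrt{s_0})^m$ by smoothly cutting off the disc $|z|^2\le s_0$. Take $M\approx e^{s_0}$ variables, and set
\[
U=v(z_1)+\cdots+v(z_M),\qquad F=\dbar U .
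\]
At a typical point only a bounded number of the $z_i$ lie in the annulus where the cutting takes place. So $F$ and each of its derivatives are of polynomial size in $b$.

Two solutions of $\dbar u=F$ are at hand. The first is $U$, which has size $e^{b/2}$ on a set of measure about $e^{-b}$. It is therefore exponentially large in $L^p$ when $p>2$. The second is $U-\sum(z_i/\sqrt{s_0})^m$. It has no such peaks, but now all $M$ terms contribute, and it is exponentially large already in $L^2$. We shall prove that every solution suffers from one of these two defects.

\subsection{Methods used}
The lower bounds are all proved by duality, in three steps.

\begin{enumerate}
\item \emph{Analysis on one factor.} Besides a closed form supported on a thin shell, we construct a dual form $\alpha$. It is a truncated Cauchy or Bochner--Martinelli kernel, and $\dbar^*\alpha$ is supported on two further shells, one on each side of the first.

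\item \emph{Results on the product.} We add independent copies of these forms, as many as are needed for the middle shell to be visited about once. One of the two other shells is then visited very often, and its contribution is small because of orthogonality. The remaining shell is visited very rarely, and its contribution can be detected only by a function with high peaks. Wedge products give the higher degrees.

\item \emph{Passage to $\C^n$ and to the Heisenberg group.} If each copy has its own variable, the dimension is exponentially large and the gain is only a power of it. To get an exponential gain we place all the copies in the same space $\C^n$, by independent random twisted translations. The resulting inequality is then transferred to the Heisenberg group.
\end{enumerate}

\subsection{Previous work}
The $L^2$ theory of $\dbar$ on complex Wiener spaces, and the theory of holomorphic Wiener functions, were developed by Shigekawa \cite{Sh91}, Nishimura \cite{Ni}, Kusuoka and Taniguchi \cite{KT}, and Sugita \cite{Su}. More recently Yu and Zhang \cite{YZ} and Wang, Yu, and Zhang \cite{WYZ} proved $L^2$ existence theorems for Gaussian measures on sequence spaces. To our knowledge questions (1)--(3) have not been answered before. The positive half of (c) is a routine consequence of the $L^2$ theory and of higher order logarithmic Sobolev inequalities, which go back to Feissner \cite{Fe}. What is new in (c) is that it cannot be improved.

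In finite dimensions, Forn\ae ss and Sibony \cite{FS} showed that H\"ormander's estimate can fail for $p>2$ even in one variable, using irregular subharmonic weights. For the Gaussian weight the constant is finite in each dimension. There is a bounded projection onto the holomorphic functions \cite{JPR}, and Gryc and Kemp \cite{GK} found that its norm grows exponentially with $n$. That is a statement about one operator on all of $L^p$. It does not prevent the distance from $u$ to the holomorphic functions from being controlled by $\dbar u$. On the Heisenberg group, the $L^p$ estimates for $\dbar_b$ are due to Folland and Stein \cite{FoSt}, and the Riesz transforms of the sub-Laplacian satisfy dimension-free bounds \cite{CMZ}.

Several ingredients of our constructions have a history. Sums of one function over many coordinates were used by Coeur\'e and by Lempert \cite[\S9]{Le} to produce unsolvable $\dbar$-equations of finite smoothness on $\ell^p$. Patyi \cite{Pa} assembled finite dimensional examples on disjoint blocks of coordinates, as we do in Section 5. Those results concern Fr\'echet differentiable forms and locally bounded solutions, and involve no measure. The two regimes in step (2) are those of Rosenthal's inequality \cite{Ro}. The placement of centers in step (3) is the random packing familiar from coding theory, and the final transference is in the manner of de Leeuw \cite{dL}.

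\subsection{Organization of the paper}
The notation and the four main theorems are in Section 2. Section 3 contains the positive results on Wiener space. The basic forms are built in Section 4, and are assembled in Section 5 into equations with no good solution. The growth of the constants on $\C^n$ is the subject of Section 6, and the Heisenberg group is treated in Section 7. Section 8 gives examples which mark the limits of the theorems.

\section{Definitions and statement of results}

\subsection{Definitions}
Let $X=\C^{\N}$, and let $\gamma$ be the product of countably many copies of $\gamma_1$. After a choice of orthonormal basis, the Malliavin calculus of any infinite dimensional complex abstract Wiener space is that of $(X,\gamma)$.

A $(0,q)$-form is a sum $f=\sum f_J\,d\bar z_J$ over increasing $q$-tuples $J$. We put $|f|^2=\sum|f_J|^2$, and $\|f\|_r$ is the $L^r$ norm of $|f|$. A \emph{test form} has finitely many nonzero coefficients, each a smooth function of finitely many variables with all derivatives of polynomial growth. We write $\nabla^kf$ for the collection of all derivatives of order $k$, in the variables $z_j$ and $\bar z_j$, of all the coefficients, and $|\nabla^kf|$ for its $\ell^2$ norm. The space $\D^{k,r}_q$ is the completion of the test $(0,q)$-forms in the norm $\sum_{l\le k}\|\nabla^lf\|_r$, and
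\[
\D^\infty_q=\bigcap_{k\ge0,\ 1<r<\infty}\D^{k,r}_q .
\]

Every $f\in L^2$ has a chaos expansion $f=\sum_{d\ge0}f_d$. We use two standard facts about it; see \cite[Ch.~1]{Nu}. If $f\in\D_q^{k,2}$, then $\sum d^k\|f_d\|_2^2<\infty$. Also, Nelson's hypercontractive inequality gives
\begin{equation}\label{E:Nelson}
\|f_d\|_r\le(r-1)^{d/2}\|f_d\|_2,\qquad r\ge2 .
\end{equation}
(The case of forms follows from that of real functions by Minkowski's inequality.)

\subsection{The $\dbar$-complex and the operator $\Box$}
The adjoint of $\partial/\partial\bar z_j$ in $L^2(\gamma)$ is
\[
\delta_j=-\frac{\partial}{\partial z_j}+\bar z_j=-e^{|z_j|^2}\frac{\partial}{\partial z_j}\,e^{-|z_j|^2}.
\]
Let $\iota_j$ be the adjoint of exterior multiplication by $d\bar z_j$. On test forms $\dbar^*=\sum\delta_j\iota_j$, and on test $(0,q)$-forms
\begin{equation}\label{E:Box}
\Box=\dbar\dbar^*+\dbar^*\dbar=\sum_j\delta_j\frac{\partial}{\partial\bar z_j}+q ,
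\end{equation}
acting on each coefficient separately. For forms $u$ and $f$ in $L^2$, the equation $\dbar u=f$ means that
\begin{equation}\label{E:weak}
\la u,\dbar^*T\ra=\la f,T\ra\quad\text{for every test form }T .
\end{equation}
A form is \emph{closed} if $\dbar f=0$ in this sense. The operator $\dbar$ maps $\D_q^\infty$ to $\D^\infty_{q+1}$, and we denote the cohomology groups of this complex by $H^q(\D^\infty)$.

On $\C^n$, let $K_q(n,p)$ be the infimum of the numbers $K$ with the following property: every closed $(0,q)$-form $f$ with coefficients in $C_0^\infty(\C^n)$ has a solution $u$, in the sense of distributions, with
\[
\|u\|_{L^p(\gamma_n)}\le K\|f\|_{L^p(\gamma_n)}.
\]
The solution is not required to depend linearly on $f$.

On the Heisenberg group $\Hn=\C^n\times\R$ we use Lebesgue measure and the vector fields
\[
Z_j=\frac{\partial}{\partial z_j}+i\bar z_j\frac{\partial}{\partial t},\qquad
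\bar Z_j=\frac{\partial}{\partial\bar z_j}-iz_j\frac{\partial}{\partial t}.
\]
Put $\dbar_bu=\sum\bar Z_ju\,d\bar z_j$ and $|\nabla_bu|^2=\sum(|Z_ju|^2+|\bar Z_ju|^2)$. Let $A(n,p)$ be the infimum of the numbers $A$ such that for every $u\in C_0^\infty(\Hn)$ there is a distribution $v$ with
\[
\dbar_bv=\dbar_bu,\qquad\|\nabla_bv\|_p\le A\|\dbar_bu\|_p .
\]
It is finite for $n\ge2$ and $1<p<\infty$ by \cite{FoSt}.

\subsection{Outline of the argument}
By \eqref{E:weak}, the number $\la u,\dbar^*T\ra$ is the same for all solutions $u$. So we look for a closed form $F$ of moderate size and a form $T$ with $\la F,T\ra=1$ and
\[
\dbar^*T=W_1+W_2,
\]
where $W_1$ is very small in $L^2$, and $W_2$ is bounded in $L^2$ and lives on a very small set $E$. Then every solution either has a very large $L^2$ norm, or has a definite amount of $L^2$ mass on $E$.

The form $T$ itself will also be of moderate size. This is what allows us to reach all degrees, because $\dbar^*$ of a wedge product of $q$ such forms contains $q-1$ undifferentiated factors.

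\subsection{Statement of results}
The first theorem answers question (3).

\begin{theorem}\label{T:1}
Let $q\ge1$, and let $\Lambda:[0,\infty)\to[1,\infty)$ be nondecreasing. The following are equivalent.
\begin{enumerate}
\item For every closed $f\in\D_q^\infty$ the equation $\dbar u=f$ has a solution with $\int_X|u|^2\Lambda(|u|)\,d\gamma<\infty$.
\item There is a $k$ such that $\Lambda(t)=O((\log t)^k)$ as $t\to\infty$.
\end{enumerate}
When {\rm(2)} fails, there is a form $f$ violating {\rm(1)} for which $\exp\big(c|\nabla^kf|^{2/q}\big)$ is integrable for all $c>0$ and all $k\ge0$.
\end{theorem}

In particular the analogue of Shigekawa's vanishing theorem is false in every degree.

\begin{theorem}\label{T:2}
For every $q\ge1$ there is a closed $f\in\D_q^\infty$ such that $\dbar u=f$ has no solution in $L^p(\gamma)$ for any $p>2$. The dimension of $H^q(\D^\infty)$ is at least that of the continuum.
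\end{theorem}

To state the finite dimensional results, for $2<p<\infty$ set
\begin{equation}\label{E:kappa}
\theta=\theta(p)=\frac1e\Big(\frac p2\Big)^{2/(p-2)},\qquad
\kappa=\kappa(p)=\tfrac12\big(\theta-1-\log\theta\big).
\end{equation}
The inequalities $1-1/x<\log x<x-1$, with $x=p/2$, show that $2/p<\theta<1$. Hence $\kappa>0$.

\begin{theorem}\label{T:3}
Let $2<p<\infty$ and $q\ge1$. There is a constant $c=c(p,q)>0$ such that for all sufficiently large $n$
\[
c\,n^{\frac12-q}\,e^{\kappa n/q}\le K_q(n,p)\le\sqrt{p/2}\,\big(2^{n+1}\sqrt{2n}\big)^{1-2/p}.
\]
\end{theorem}

\begin{theorem}\label{T:4}
We have $A(n,2)\le\sqrt{n+2}$. For $2<p<\infty$ there is a constant $c=c(p)>0$ such that $A(n,p)\ge c\,n^{-1}e^{\kappa n}$ for all sufficiently large $n$.
\end{theorem}

We do not determine the exact exponential rates in the last two theorems, and we make no assertion about $p<2$. Theorems \ref{T:1} and \ref{T:2} are proved in Sections 3--5, Theorem \ref{T:3} in Section 6, and Theorem \ref{T:4} in Section 7.

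\section{Solutions in $L^2$ and in $L^2(\log L)^k$}

The material in this section is known in substance. The proofs are short, and we include them for completeness.

\subsection{The canonical solution}
As $\mu$ and $\mu'$ range over multi-indices, the complex Hermite polynomials $\delta^{\mu'}z^\mu$ form an orthogonal basis of $L^2(\gamma)$. The polynomial $\delta^{\mu'}z^\mu$ lies in the chaos of order $|\mu|+|\mu'|$. It is an eigenfunction of $\sum\delta_j\,\partial/\partial\bar z_j$ with eigenvalue $|\mu'|$. By \eqref{E:Box}, for $q\ge1$ the operator $\Box$ is invertible on test $(0,q)$-forms with polynomial coefficients, and we can put $S=\dbar^*\Box^{-1}$.

\begin{proposition}\label{P:L2}
The operator $S$ extends to $L^2$ with norm at most $q^{-1/2}$, and it maps the chaos of order $d$ into that of order $d+1$. If $f\in L^2$ is closed, then $\dbar Sf=f$. The same is true on $(\C^n,\gamma_n)$.
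\end{proposition}

\begin{proof}
For a polynomial form $f$ we have
\[
\|Sf\|_2^2\le\la\Box\Box^{-1}f,\Box^{-1}f\ra\le q^{-1}\|f\|_2^2 .
\]
The statement about chaoses is clear from the basis. Now let $f\in L^2$ be closed, and let $T$ be a polynomial test form. Since $\Box$ commutes with $\dbar\dbar^*$,
\[
\la Sf,\dbar^*T\ra=\la f,\dbar\dbar^*\Box^{-1}T\ra=\la f,T\ra-\la f,\dbar^*\dbar\,\Box^{-1}T\ra=\la f,T\ra .
\]
A general test form is a limit in $\D_q^{1,2}$ of polynomial forms in the same finitely many variables, so \eqref{E:weak} follows.
\end{proof}

\subsection{The logarithmic gain}

\begin{proposition}\label{P:log}
If $f\in\D_q^\infty$ and $u=Sf$, then $\int_X|u|^2\log^k(2+|u|)\,d\gamma<\infty$ for every $k$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:L2}, $\|u_d\|_2\le C_k(1+d)^{-k}$ for every $k$. Given $t\ge2$, let $P=\sum_{d\le\log_{16}t}u_d$. By \eqref{E:Nelson} we have $\|P\|_4^4\le Ct$. Also $\|u-P\|_2^2\le C_k(\log t)^{-k}$ for every $k$.

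At a point where $|u|>t$, either $|P|\ge|u|/2>t/2$ or $|u-P|\ge|u|/2$. Hence
\[
\int_{|u|>t}|u|^2\,d\gamma\le16\,t^{-2}\|P\|_4^4+4\|u-P\|_2^2\le C_k(\log t)^{-k}.
\]
To conclude, use this with $t=e^j$, $j=1,2,\dots$, and with $k+2$ in place of $k$.
\end{proof}

This proves that (2) implies (1) in Theorem \ref{T:1}.

\section{Analysis on $\C$ and on $\C\times\cdots\times\C$}

From now on $\chi$ is a fixed smooth nondecreasing function on $\R$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We shall use several times that a binomial random variable $N$ with mean at most $\mu$ satisfies
\[
\E\,e^{cN}\le\exp\big(\mu(e^c-1)\big),\qquad c>0 .
\]
In particular all its moments are bounded in terms of $\mu$. In this section constants do not depend on the parameter $b$.

\subsection{Two functions of one variable}
Write $s=|z|^2$. Under $\gamma_1$ the variable $s$ has the law $e^{-s}ds$. Let $b\ge2$ be an integer, and put
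\[
m=b^3,\qquad s_0=m+b^2,\qquad s_2=s_0+b,\qquad M=\lceil e^{s_0}\rceil .
\]
Let $\beta(s)=\chi(s-m)-\chi(s-s_2)$. This function is supported in $[m,s_2+1]$ and equals $1$ on $[s_0,s_0+1]$. Define
\begin{gather*}
v(z)=\Big(\frac z{\sqrt{s_0}}\Big)^m\chi(s-s_0),\qquad
\varphi(z)=\frac{\partial v}{\partial\bar z}=z\Big(\frac z{\sqrt{s_0}}\Big)^m\chi'(s-s_0),\\
\alpha(z)=\frac{e^{s}}{M\bar z}\Big(\frac{\sqrt{s_0}}{\bar z}\Big)^m\beta(s).
\end{gather*}

\begin{lemma}\label{L:one}
The functions $\varphi$ and $\alpha$ belong to $C_0^\infty(\C)$ and have the following properties.
\begin{enumerate}
\item $\varphi$ is supported where $s_0\le s\le s_0+1$, and $|\nabla^k\varphi|^2\le C_k\,m^{k+1}$.
\item $M\la\varphi,\alpha\ra=1$ and $M\|\alpha\|_2^2\le C$.
\item $\delta\alpha=\omega_1+\omega_2$, where both terms have mean zero, $\omega_2$ is supported where $s\ge s_2$, and
\[
M\|\omega_1\|_2^2\le Ce^{-b/2},\qquad M\|\omega_2\|_2^2\le C .
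\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the support of $\varphi$ we have $m\le s\le2m$ and $(s/s_0)^m\le e$. Each derivative of $z^{m+1}$ or of $\chi'(s-s_0)$ costs a factor $O(\sqrt m)$. This gives (1).

For the other statements put $\rho(s)=(s/s_0)^me^{s_0-s}$. Then $\rho(s_0)=1$ and $(\log\rho)'=-(s-m)/s$, so $\rho$ decreases on $[m,\infty)$. On $[s_0,s_2+1]$ we have $(s-m)/s\le2/b$, and this interval has length $b+1$. Therefore
\begin{equation}\label{E:rho1}
\rho\ge e^{-3}\quad\text{on }[m,s_2+1].
\end{equation}
Moreover, for $m\le s\le m+1$,
\begin{equation}\label{E:rho2}
\log\rho(s)\ge\int_{m+1}^{s_0}\frac{x-m}{s_0}\,dx=\frac{b^4-1}{2(b^3+b^2)}\ge\frac{b-1}2 .
\end{equation}

Now $M\varphi\bar\alpha=e^s\chi'(s-s_0)$, so $M\la\varphi,\alpha\ra=\int\chi'=1$. Next, since $M\ge e^{s_0}$, the bound \eqref{E:rho1} gives
\[
M\|\alpha\|_2^2=\frac{e^{s_0}}M\int\frac{\beta(s)^2}{s\,\rho(s)}\,ds\le e^3\,\frac{b^2+b+1}{b^3}\le e^3 .
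\]
Finally, $e^{-s}\alpha$ is an anti-holomorphic function times $\beta(s)$. Hence
\[
\delta\alpha=-\frac{e^s}M\Big(\frac{\sqrt{s_0}}{\bar z}\Big)^m\big(\chi'(s-m)-\chi'(s-s_2)\big).
\]
Let $\omega_1$ and $\omega_2$ be the two terms, in this order. Each has mean zero on every circle about the origin. As before,
\[
M\|\omega_1\|_2^2\le\int\frac{\chi'(s-m)^2}{\rho(s)}\,ds,\qquad
M\|\omega_2\|_2^2\le\int\frac{\chi'(s-s_2)^2}{\rho(s)}\,ds .
\]
Statement (3) follows from \eqref{E:rho2} and \eqref{E:rho1}.
\end{proof}

\subsection{Forms on the product}
We say that a form is \emph{carried by} a set of indices if its coefficients and its differentials involve only the variables with those indices. If several forms are carried by disjoint sets, the length of their wedge product is the product of their lengths, and these lengths are independent random variables.

\begin{proposition}\label{P:product}
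Let $q\ge1$ and $b\ge2$, and let $I\subset\N$ have $qM$ elements. There are test $(0,q)$-forms $F$ and $T$ carried by $I$, with $\dbar F=0$ and $\la F,T\ra=1$, which have the following properties.
\begin{enumerate}
\item There are independent binomial variables $N_1,\dots,N_q$, each with mean at most $2$ and depending only on the variables in $I$, such that for all $k$
\[
|\nabla^kF|^2\le C_{k,q}\,b^{3(k+q)}N_1\cdots N_q .
\]
\item For every $(0,q-1)$-form $u\in L^2(\gamma)$,
\[
|\la u,\dbar^*T\ra|\le C_q\,e^{-b/4}\big(1+\|u\|_2\big)+C_q\Big(\int_{|u|>e^{b/4}}|u|^2\,d\gamma\Big)^{1/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Split $I$ into sets $I_1,\dots,I_q$ with $M$ elements each, and put
\[
F_l=\sum_{i\in I_l}\varphi(z_i)\,d\bar z_i,\qquad T_l=\sum_{i\in I_l}\alpha(z_i)\,d\bar z_i .
\]
Let $F=F_1\wedge\cdots\wedge F_q$ and $T=T_1\wedge\cdots\wedge T_q$. Each $F_l$ is closed, hence so is $F$. By Lemma \ref{L:one}(2) we have $\la F_l,T_l\ra=1$ and $\|T_l\|_2\le C$. Thus $\la F,T\ra=1$.

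Let $N_l$ be the number of $i\in I_l$ with $s_0\le|z_i|^2\le s_0+1$. Its mean is at most $Me^{-s_0}\le2$. Lemma \ref{L:one}(1) gives $|\nabla^kF_l|^2\le C_km^{k+1}N_l$, and statement (1) follows from Leibniz's rule.

For (2), write $\dbar^*T_l=w_{l,1}+w_{l,2}$, where $w_{l,j}=\sum_{i\in I_l}\omega_j(z_i)$. The terms of these sums are independent and have mean zero. So by Lemma \ref{L:one}(3),
\[
\|w_{l,1}\|_2\le Ce^{-b/4},\qquad\|w_{l,2}\|_2\le C .
\]
We have
\[
\dbar^*T=\sum_{l=1}^q(-1)^{l-1}(\dbar^*T_l)\,T_1\wedge\cdots\wedge\widehat{T_l}\wedge\cdots\wedge T_q=W_1+W_2,
\]
where $W_j$ collects the terms containing $w_{l,j}$. By independence, $\|W_1\|_2\le C_qe^{-b/4}$ and $\|W_2\|_2\le C_q$.

The form $W_2$ vanishes outside the set $E$ where $|z_i|^2\ge s_2$ for some $i\in I$, and $\gamma(E)\le qMe^{-s_2}\le2qe^{-b}$. Hence
\[
|\la u,\dbar^*T\ra|\le C_qe^{-b/4}\|u\|_2+C_q\Big(\int_E|u|^2\,d\gamma\Big)^{1/2}.
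\]
The part of $E$ where $|u|\le e^{b/4}$ contributes at most $2qe^{-b/2}$ to the last integral. This proves (2).
\end{proof}

\section{Failure of higher integrability on Wiener space}

\subsection{Construction of the forms}\label{SS:construction}
Suppose that $\Lambda$ does not satisfy condition (2) of Theorem \ref{T:1}. Then for each $j$ there are arbitrarily large integers $b$ with $\Lambda(e^{b/4})\ge b^{4j}$. Otherwise monotonicity would give $\Lambda(t)\le(4\log t+1)^{4j}$ for all large $t$. So we can choose integers $b_j\ge2$ with
\begin{equation}\label{E:choice}
\Lambda(e^{b_j/4})\ge b_j^{4j},\qquad e^{b_j/4}\ge b_j^{2j}.
\end{equation}
Let $F^{(j)}$ and $T^{(j)}$ be the forms of Proposition \ref{P:product} for $b=b_j$, carried by pairwise disjoint sets of indices. For a bounded sequence $c=(c_j)$ put
\[
f_c=\sum_{j=1}^\infty c_j\,b_j^{-j}F^{(j)}.
\]

\begin{lemma}\label{L:smooth}
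The form $f_c$ is closed and belongs to $\D_q^\infty$. The function $\exp\big(a|\nabla^kf_c|^{2/q}\big)$ is integrable for all $a>0$ and $k\ge0$.
\end{lemma}

\begin{proof}
By Proposition \ref{P:product}(1), the norm of $F^{(j)}$ in $\D_q^{k,r}$ is at most $C_{k,q,r}\,b_j^{3(k+q)/2}$. Since $b_j\ge2$, the series converges in every $\D_q^{k,r}$. Its terms are closed, and therefore so is its sum.

Different terms involve different differentials. Hence, with $N_{j,l}$ denoting the binomial variables attached to $F^{(j)}$,
\[
|\nabla^kf_c|^{2/q}\le\sum_j\eta_j\,(N_{j,1}\cdots N_{j,q})^{1/q}\le\sum_j\eta_j\sum_{l=1}^qN_{j,l},
\]
where $\eta_j=C\,b_j^{(3(k+q)-2j)/q}$ is summable. The $N_{j,l}$ are independent. So the integral in question is at most $\exp\big(2q\sum_j(e^{a\eta_j}-1)\big)$, which is finite.
\end{proof}

\begin{lemma}\label{L:nosolution}
If $\dbar u=f_c$ has a solution with $\int|u|^2\Lambda(|u|)\,d\gamma<\infty$, then $c_j\to0$.
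\end{lemma}

\begin{proof}
Since $\Lambda\ge1$, we have $u\in L^2$. For $i\ne j$ the forms $F^{(i)}$ and $T^{(j)}$ have no differential in common. So \eqref{E:weak} gives
\[
c_j\,b_j^{-j}=\la f_c,T^{(j)}\ra=\la u,\dbar^*T^{(j)}\ra .
\]
By Proposition \ref{P:product}(2), the monotonicity of $\Lambda$, and \eqref{E:choice},
\[
|c_j|\,b_j^{-j}\le C_qe^{-b_j/4}(1+\|u\|_2)+C_q\Big(\frac{\int|u|^2\Lambda(|u|)\,d\gamma}{\Lambda(e^{b_j/4})}\Big)^{1/2}\le C(u)\,b_j^{-2j}.
\]
Thus $|c_j|\le C(u)\,2^{-j}$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:1} and \ref{T:2}}
Take $c_j=1$ for all $j$. The two lemmas show that (1) fails in Theorem \ref{T:1} whenever (2) does, and they give the last assertion of that theorem. Together with Section 3 this proves Theorem \ref{T:1}.

For Theorem \ref{T:2} take $\Lambda(t)=\exp\sqrt{\log(1+t)}$. This function outgrows every power of $\log t$, and it is $O(t^\varepsilon)$ for every $\varepsilon>0$. So by Lemma \ref{L:nosolution}, if $\dbar u=f_c$ has a solution in $L^p$ for some $p>2$, then $c_j\to0$. This gives the first assertion. It also shows that the kernel of the linear map $c\mapsto[f_c]$, from $\ell^\infty$ to $H^q(\D^\infty)$, is contained in the space $c_0$ of null sequences. Since $\ell^\infty/c_0$ has the dimension of the continuum, the proof is complete. \qed

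\section{$L^p$ estimates on $\C^n$}

In this section $2<p<\infty$ is fixed, and $p'$ is the conjugate exponent. Norms and inner products are taken with respect to Lebesgue measure. Constants may depend on $p$ and $q$ but not on $n$.

\subsection{The twisted complex}
Put $\Db=e^{-|z|^2/2}\,\dbar\,e^{|z|^2/2}$. Its components and their adjoints are
\[
\Db_j=\frac{\partial}{\partial\bar z_j}+\frac{z_j}2,\qquad
\Db_j^*=-\frac{\partial}{\partial z_j}+\frac{\bar z_j}2=-e^{|z|^2/2}\frac{\partial}{\partial z_j}\,e^{-|z|^2/2}.
\]
They commute with the twisted translations
\[
\tau_ag(z)=e^{i\,\mathrm{Im}(z\cdot\bar a)}g(z-a),\qquad a\in\C^n,
\]
which act on forms coefficient by coefficient.

Let $\lambda=\sqrt{2/p}$, and relate forms $f,u$ to forms $F,V$ by
\[
f_J(z)=F_J(\lambda z)\,e^{|\lambda z|^2/2},\qquad u_J(z)=\lambda^{-1}V_J(\lambda z)\,e^{|\lambda z|^2/2}.
\]
Then $\dbar u=f$ if and only if $\Db V=F$. Also $|f(z)|^pe^{-|z|^2}=|F(\lambda z)|^p$, and likewise for $\lambda u$ and $V$. Consequently
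\begin{equation}\label{E:scale}
K_q(n,p)=\sqrt{p/2}\;\widetilde K ,
\end{equation}
where $\widetilde K$ is the best constant for solving $\Db V=F$ in $L^p(\C^n)$, with $F$ smooth, compactly supported, and $\Db$-closed.

\subsection{The upper bound}\label{SS:upper}
Let $L=\sum\Db_j^*\Db_j$. Multiplication by $e^{-|z|^2/2}$ turns the operator $S$ of Proposition \ref{P:L2} into
\[
\widetilde S=\int_0^\infty e^{-qt}\,\Db^*e^{-tL}\,dt .
\]
Thus $\widetilde S$ solves $\Db V=F$ for closed $F\in L^2$, and its norm on $L^2$ is at most $1$. Mehler's formula for the twisted Laplacian (see \cite{Th}) reads $e^{-tL}g=\int g(a)\,\tau_ak_t\,dV(a)$, where
\[
k_t(z)=\frac1{\pi^n(1-e^{-t})^n}\exp\Big(-\frac{|z|^2}2\coth\frac t2\Big).
\]
Direct computation gives
\[
\Db_j^*k_t=\frac{\bar z_j}{1-e^{-t}}\,k_t,\qquad
\|k_t\|_1=\Big(\frac2{1+e^{-t}}\Big)^n,\qquad
\int|z|^2k_t\,dV=2n\tanh\frac t2\,\|k_t\|_1 .
\]
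Since $\tanh(t/2)\le1-e^{-t}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{E:infty}
\|\widetilde S\|_{L^\infty\to L^\infty}\le\sqrt{2n}\int_0^\infty\Big(\frac2{1+e^{-t}}\Big)^n\frac{e^{-qt}\,dt}{\sqrt{1-e^{-t}}}\le2^{n+1}\sqrt{2n}.
\end{equation}
Interpolation with $L^2$, together with \eqref{E:scale}, gives the upper bound in Theorem \ref{T:3}.

\subsection{Radial forms}
Write $s=|z|^2$. With $\theta$ as in \eqref{E:kappa}, put $s_1=2n/p$ and $s_0=\theta n$. We assume that $n$ is so large that $s_1+1\le s_0\le n-1$. Let $\sigma(s)=(s/s_0)^{n-1}$, and define $\nu>0$ by the requirement that
\begin{equation}\label{E:polar}
\nu\int_{\C^n}h(|z|^2)\,dV=\int_0^\infty h(s)\,\sigma(s)\,ds
\end{equation}
for all $h\ge0$. Set
\[
G(s)=\frac{e^{(s-s_0)/2}}{\sigma(s)},\qquad\beta(s)=\chi(s-s_1)-\chi(s-n).
\]
The forms which replace those of Section 4 are
\begin{align*}
v&=e^{(s_0-s)/2}\big(1-\chi(s-s_0)\big),\\
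\varphi&=\Db v=-e^{(s_0-s)/2}\chi'(s-s_0)\sum z_j\,d\bar z_j,\\
\alpha&=-s^{-1}G(s)\beta(s)\sum z_j\,d\bar z_j .
\end{align*}
All three are smooth and supported in the ball $B=\{s\le n+1\}$. Because $\sum\partial(z_js^{-n})/\partial z_j=0$ away from the origin, we have
\[
w:=\Db^*\alpha=G(s)\beta'(s).
\]
For a function or form $g$ supported in $B$ put
\[
[g]=\inf\Big\{\nu^{1/p'}\|g_1\|_{p'}+\nu^{1/2}\|g_2\|_2\Big\},
\]
where the infimum is over all decompositions $g=g_1+g_2$ with both terms supported in $B$.

\begin{lemma}\label{L:radial}
We have $\nu\la\varphi,\alpha\ra=1$. The form $\varphi$ satisfies $|\varphi|\le C\sqrt n$, and its support has volume at most $C/\nu$. Furthermore
\[
[\alpha]\le C\sqrt n,\qquad[w]\le Ce^{-\kappa n},\qquad[\Db_1w]+[\Db_1^*w]\le C\sqrt n\,e^{-\kappa n}.
\]
\end{lemma}

\begin{proof}
The pointwise inner product of $\varphi$ and $\alpha$ is $\chi'(s-s_0)/\sigma(s)$, so the first statement follows from \eqref{E:polar}. The bound for $|\varphi|$ is clear. The bound for its support follows from \eqref{E:polar}, since $\sigma\le e^{1/\theta}$ on $[s_0,s_0+1]$.

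For $r=p$ and $r=2$ put
\[
h_r(s)=\frac{s-s_0}2-\frac nr\log\frac s{s_0}.
\]
On $[s_1,n+1]$ the derivatives of $h_p$ and $h_2$ are bounded, and
\begin{equation}\label{E:G}
G^{p'}\sigma\le Ce^{p'h_p},\qquad G^2\sigma\le Ce^{2h_2}.
\end{equation}
The function $h_r$ is convex, vanishes at $s_0$, and has its minimum at $2n/r$. Hence $h_p\le0$ on $[s_1,s_0]$, and $h_2\le0$ on $[s_0,n]$. With $\mathcal I(x)=x-1-\log x$, the minimum values are
\[
h_p(s_1)=-\frac np\,\mathcal I\Big(\frac{p\theta}2\Big),\qquad h_2(n)=-\frac n2\,\mathcal I(\theta).
\]
Writing $x=p/2$, the definition of $\theta$ says that $(x-1)\log\theta=\log x-(x-1)$. This is equivalent to $\mathcal I(x\theta)=x\,\mathcal I(\theta)$. Therefore
\begin{equation}\label{E:min}
h_p(s_1)=h_2(n)=-\kappa n .
\end{equation}

Now split each of $\alpha$, $w$, $\Db_1w$, $\Db_1^*w$ into the part $g_1$ where $s\le s_0$ and the part $g_2$ where $s>s_0$. We have $|\alpha|\le Cn^{-1/2}G$ on $[s_1,n+1]$, and $\alpha=0$ elsewhere. So \eqref{E:polar} and \eqref{E:G} give
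\[
[\alpha]\le Cn^{-1/2}\big(n^{1/p'}+n^{1/2}\big)\le C\sqrt n .
\]
The function $w$ is supported where $s$ lies in $[s_1,s_1+1]\cup[n,n+1]$. On that set $|w|\le CG$. Also $|G'|\le CG$ and $|z|\le\sqrt{n+1}$ there, so $|\Db_1w|+|\Db_1^*w|\le C\sqrt n\,G$. The remaining estimates now follow from \eqref{E:polar}, \eqref{E:G}, and \eqref{E:min}.
\end{proof}

\subsection{Sums of random translates}
Let $M$ be a positive integer, and let $Q\subset\C^n$ be a cube of volume $|Q|=M/\nu$. We take $M$ so large that $|Q+B|\le2|Q|$. Let $a_1,\dots,a_M$ be uniformly distributed in $Q$, and let $\varepsilon_1,\dots,\varepsilon_M$ be random signs, all of these being independent. For $g$ supported in $B$ put
\[
g^\#=\sum_{i=1}^M\varepsilon_i\,\tau_{a_i}g .
\]
This is supported in $Q+B$. The operation $g\mapsto g^\#$ commutes with $\Db_j$ and $\Db_j^*$.

\begin{lemma}\label{L:random}
We have $\E\,\la\varphi^\#,\alpha^\#\ra=|Q|$. For every bounded $g$ supported in $B$,
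\[
\E\,\big(\|\varphi^\#\|_p\,\|g^\#\|_{p'}\big)\le C\sqrt n\;[g]\;|Q| .
\]
\end{lemma}

\begin{proof}
Averaging over the signs removes the cross terms. So the first expectation is $M\la\varphi,\alpha\ra=M/\nu=|Q|$.

For fixed $z$, let $N(z)$ be the number of $i$ with $z-a_i\in\operatorname{supp}\varphi$. This variable is binomial, and by Lemma \ref{L:radial} its mean is at most $C$. Since $|\varphi^\#(z)|\le C\sqrt n\,N(z)$, integration over $Q+B$ gives
\[
\big(\E\,\|\varphi^\#\|_p^p\big)^{1/p}\le C\sqrt n\,|Q|^{1/p}.
\]

Next let $g=g_1+g_2$. Because $p'\le2$, vectors $x_i$ in a Hilbert space satisfy
\[
\E\,\Big|\sum\varepsilon_ix_i\Big|^{p'}\le\Big(\sum|x_i|^2\Big)^{p'/2}\le\sum|x_i|^{p'}.
\]
Hence $\E\,\|g_1^\#\|_{p'}^{p'}\le M\|g_1\|_{p'}^{p'}=|Q|\,\nu\|g_1\|_{p'}^{p'}$. Also $\E\,\|g_2^\#\|_2^2=|Q|\,\nu\|g_2\|_2^2$, so H\"older's inequality on $Q+B$ gives
\[
\E\,\|g_2^\#\|_{p'}^{p'}\le2|Q|\,\big(\nu\|g_2\|_2^2\big)^{p'/2}.
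\]
It follows that $\big(\E\,\|g^\#\|_{p'}^{p'}\big)^{1/p'}\le2\,[g]\,|Q|^{1/p'}$. One more application of H\"older's inequality completes the proof.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{T:3}}
Write $\C^n=\C^{n_1}\times\cdots\times\C^{n_q}$ with every $n_l\ge n/q-1$. Carry out the preceding construction independently on each factor. This produces cubes $Q_l$, forms $\varphi_l^\#$ and $\alpha_l^\#$, and functions $w_l^\#$. Put
\[
F=\varphi_1^\#\wedge\cdots\wedge\varphi_q^\#,\qquad T=\alpha_1^\#\wedge\cdots\wedge\alpha_q^\# .
\]
These forms are smooth and compactly supported, and $\Db F=0$.

Let $K>\widetilde K$. For each value of the random parameters there is a $V$ with $\Db V=F$ and $\|V\|_p\le K\|F\|_p$. Then
\[
|\la F,T\ra|=|\la V,\Db^*T\ra|\le K\|F\|_p\|\Db^*T\|_{p'}.
\]
Expanding $\Db^*T$ as in the proof of Proposition \ref{P:product}, and using Fubini's theorem, we obtain
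\[
\Big|\prod_{l}\la\varphi_l^\#,\alpha_l^\#\ra\Big|\le K\sum_{l}\|\varphi_l^\#\|_p\|w_l^\#\|_{p'}\prod_{j\ne l}\|\varphi_j^\#\|_p\|\alpha_j^\#\|_{p'} .
\]
The solution $V$ no longer appears, so we may take expectations. By independence and Lemmas \ref{L:radial} and \ref{L:random},
\[
\prod_l|Q_l|\le CK\,n^{1/2}\,n^{q-1}\sum_le^{-\kappa n_l}\,\prod_j|Q_j| .
\]
Thus $K\ge c\,n^{\frac12-q}e^{\kappa n/q}$. In view of \eqref{E:scale} and Section \ref{SS:upper}, Theorem \ref{T:3} is proved. \qed

\section{Transference to the Heisenberg group}

\subsection{The case $p=2$}
Given $u\in C_0^\infty(\Hn)$, let $v$ be its orthogonal projection onto the complement of the null space of $\dbar_b$ in $L^2$. Take the Fourier transform in $t$. At frequency $\xi$ the field $\bar Z_j$ becomes $\partial/\partial\bar z_j+\xi z_j$, and its commutator with its adjoint is $2\xi$. So at that frequency
\[
\|Z_jv\|_2^2=\|\bar Z_jv\|_2^2+2\xi\|v\|_2^2 .
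\]
For $\xi<0$ the last term can be dropped. For $\xi>0$, the rescaled form of \eqref{E:Hor} gives $2\xi\|v\|_2^2\le\sum_j\|\bar Z_jv\|_2^2$. Summing in $j$ and integrating in $\xi$, we get $\|\nabla_bv\|_2^2\le(n+2)\|\dbar_bu\|_2^2$.

\subsection{The case $p>2$}
The following lemma passes from $\Hn$ to the twisted complex.

\begin{lemma}\label{L:transfer}
Let $U$ be a function and $T$ a $(0,1)$-form on $\C^n$, both smooth and compactly supported, and let $W=\Db^*T$. If $A>A(n,p)$, then
\[
|\la\Db U,T\ra|\le C_p\,A\,\|\Db U\|_p\big(\|\Db_1W\|_{p'}+\|\Db_1^*W\|_{p'}\big).
\]
\end{lemma}

\begin{proof}
Fix a nonzero real function $\phi\in C_0^\infty(\R)$. For $g$ smooth and compactly supported on $\C^n$, put
\[
g_\epsilon(z,t)=e^{it/2}\phi(\epsilon t)\,g(z).
\]
Then $\|g_\epsilon\|_r=\epsilon^{-1/r}\|\phi\|_r\|g\|_r$. Also
\[
\bar Z_jg_\epsilon=(\Db_jg)_\epsilon+\cdots,\qquad Z_jg_\epsilon=-(\Db_j^*g)_\epsilon+\cdots,\qquad\partial_tg_\epsilon=\tfrac i2g_\epsilon+\cdots .
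\]
Here each omitted term is $\epsilon$ times a function of the same type, with $\phi'$ in place of $\phi$. Such terms, and their derivatives along $Z_j$ and $\bar Z_j$, have $L^r$ norm $O(\epsilon^{1-1/r})$.

Choose $v$ with $\dbar_bv=\dbar_bU_\epsilon$ and $\|\nabla_bv\|_p\le A\|\dbar_bU_\epsilon\|_p$. Let $\Theta=\dbar_b^*T_\epsilon=-\sum Z_j(T_j)_\epsilon$, which is $W_\epsilon$ plus terms of the omitted kind. Since $\partial_t$ commutes with the $Z_j$, and $\partial_t=\frac i2(Z_1\bar Z_1-\bar Z_1Z_1)$, we have
\begin{align*}
|\la\dbar_bU_\epsilon,\partial_tT_\epsilon\ra|=|\la v,\partial_t\Theta\ra|
&\le\tfrac12\big(|\la\bar Z_1v,\bar Z_1\Theta\ra|+|\la Z_1v,Z_1\Theta\ra|\big)\\
&\le\tfrac12A\,\|\dbar_bU_\epsilon\|_p\big(\|\bar Z_1\Theta\|_{p'}+\|Z_1\Theta\|_{p'}\big).
\end{align*}
Multiply by $2\epsilon$ and let $\epsilon\to0$. This gives the lemma with $C_p=\|\phi\|_p\|\phi\|_{p'}/\|\phi\|_2^2$.
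\end{proof}

\begin{proof}[Proof of Theorem \ref{T:4}]
Only the lower bound remains. Apply Lemma \ref{L:transfer} to the random sums $U=v^\#$ and $T=\alpha^\#$ of Section 6. Then $\Db U=\varphi^\#$ and $W=w^\#$. Taking expectations and using Lemmas \ref{L:radial} and \ref{L:random}, we get
\[
|Q|\le CA\sqrt n\,\big([\Db_1w]+[\Db_1^*w]\big)\,|Q|\le CA\,n\,e^{-\kappa n}\,|Q| .\qedhere
\]
\end{proof}

\section{Examples}

We close with some examples which show the role of the hypotheses.

First, the form in Theorem \ref{T:2} cannot be too regular. Suppose that $f$ is closed and that $\|f_d\|_2\le Ce^{-ad}$ for some $a>0$. By Proposition \ref{P:L2} and \eqref{E:Nelson}, the solution $Sf$ belongs to $L^p$ whenever $p<1+e^{2a}$. Thus exponential decay of the chaos expansion always gives a solution in some $L^p$ with $p>2$. Theorem \ref{T:2} shows that decay faster than every power does not.

Second, the obstruction is invisible in any finite number of variables. Each form $F$ of Proposition \ref{P:product} is $\dbar$ of the test form $\big(\sum_{i\in I_1}v(z_i)\big)F_2\wedge\cdots\wedge F_q$. So the partial sums of the series in Section \ref{SS:construction} are exact in $\D^\infty$. It follows that $\dbar:\D^\infty_{q-1}\to\D^\infty_q$ does not have closed range for any $q\ge1$.

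Third, it matters in Theorem \ref{T:3} that the degree is small compared with the dimension. We have $2/(1+e^{-t})\le e^{t/2}$ and $(1-e^{-t})^{-1/2}\le1+t^{-1/2}$. Hence for $q\ge3n/4$ the first inequality in \eqref{E:infty} gives
\[
\|\widetilde S\|_{L^\infty\to L^\infty}\le\sqrt{2n}\int_0^\infty e^{-nt/4}\big(1+t^{-1/2}\big)\,dt\le11 .
\]
So in these degrees $K_q(n,p)\le11\sqrt{p/2}$ for all $n$ and all $2<p<\infty$.

Finally, the exponent in Theorems \ref{T:3} and \ref{T:4} is explicit. For instance $\kappa(4)=1/e-\frac12\log2$, and $\kappa(p)\to1/(2e)$ as $p\to\infty$. As $p$ decreases to $2$ we have $\kappa(p)\sim(p-2)^2/64$. The rate therefore vanishes only at H\"ormander's exponent $p=2$.

\begin{thebibliography}{WYZ}

\bibitem[CMZ]{CMZ} T. Coulhon, D. M\"uller, and J. Zienkiewicz, About Riesz transforms on the Heisenberg groups, \emph{Math. Ann.} \textbf{305} (1996), 369--379.

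\bibitem[dL]{dL} K. de Leeuw, On $L_p$ multipliers, \emph{Ann. of Math.} \textbf{81} (1965), 364--379.

\bibitem[Fe]{Fe} G. F. Feissner, Hypercontractive semigroups and Sobolev's inequality, \emph{Trans. Amer. Math. Soc.} \textbf{210} (1975), 51--62.

\bibitem[FoSt]{FoSt} G. B. Folland and E. M. Stein, Estimates for the $\dbar_b$ complex and analysis on the Heisenberg group, \emph{Comm. Pure Appl. Math.} \textbf{27} (1974), 429--522.

\bibitem[FS]{FS} J. E. Forn\ae ss and N. Sibony, On $L^p$ estimates for $\dbar$, in \emph{Several Complex Variables and Complex Geometry}, Proc. Sympos. Pure Math. \textbf{52}, Part 3, Amer. Math. Soc., 1991, 129--163.

\bibitem[GK]{GK} W. E. Gryc and T. Kemp, Duality in Segal--Bargmann spaces, \emph{J. Funct. Anal.} \textbf{261} (2011), 1591--1623.

\bibitem[H\"o]{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the $\dbar$ operator, \emph{Acta Math.} \textbf{113} (1965), 89--152.

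\bibitem[JPR]{JPR} S. Janson, J. Peetre, and R. Rochberg, Hankel forms and the Fock space, \emph{Rev. Mat. Iberoamericana} \textbf{3} (1987), 61--138.

\bibitem[KT]{KT} S. Kusuoka and S. Taniguchi, Pseudoconvex domains in almost complex abstract Wiener spaces, \emph{J. Funct. Anal.} \textbf{117} (1993), 62--117.

\bibitem[Le]{Le} L. Lempert, The Dolbeault complex in infinite dimensions II, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 775--793.

\bibitem[Me]{Me} P.-A. Meyer, Transformations de Riesz pour les lois gaussiennes, in \emph{S\'eminaire de Probabilit\'es XVIII}, Lecture Notes in Math. \textbf{1059}, Springer, 1984, 179--193.

\bibitem[Ni]{Ni} T. Nishimura, Exterior product bundle over complex abstract Wiener space, \emph{Osaka J. Math.} \textbf{29} (1992), 233--245.

\bibitem[Nu]{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, second edition, Springer, 2006.

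\bibitem[Pa]{Pa} I. Patyi, On the $\dbar$-equation in a Banach space, \emph{Bull. Soc. Math. France} \textbf{128} (2000), 391--406.

\bibitem[Ro]{Ro} H. P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables, \emph{Israel J. Math.} \textbf{8} (1970), 273--303.

\bibitem[Sh1]{Sh86} I. Shigekawa, De Rham--Hodge--Kodaira's decomposition on an abstract Wiener space, \emph{J. Math. Kyoto Univ.} \textbf{26} (1986), 191--202.

\bibitem[Sh2]{Sh91} I. Shigekawa, It\^o--Wiener expansions of holomorphic functions on the complex Wiener space, in \emph{Stochastic Analysis}, Academic Press, 1991, 459--473.

\bibitem[Su]{Su} H. Sugita, Properties of holomorphic Wiener functions: skeleton, contraction, and local Taylor expansion, \emph{Probab. Theory Related Fields} \textbf{100} (1994), 117--130.

\bibitem[Th]{Th} S. Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}, Princeton Univ. Press, 1993.

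\bibitem[WYZ]{WYZ} Z. Wang, J. Yu, and X. Zhang, $L^2$ estimates and existence theorems for the $\dbar$ operators in infinite dimensions, II, arXiv:2305.04292.

\bibitem[YZ]{YZ} J. Yu and X. Zhang, $L^2$ estimates and existence theorems for the $\dbar$ operators in infinite dimensions, I, arXiv:2002.02260.

\end{thebibliography}

\end{document}
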